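\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A first moment proof of uniqueness]
{A first moment proof of uniqueness\\ for discrete harmonic functions\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mustapha and Sifi that a centered, uniformly elliptic random walk of finite range, killed outside a globally Lipschitz domain of $\Z^d$, has exactly one positive harmonic function up to a constant factor. One first moment estimate replaces both the Carleson estimate and the boundary Harnack principle. Apart from elementary probability, only the interior Harnack principle is assumed.
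\end{abstract}
\maketitle

\section{Introduction and main results}

Each positive harmonic function of a random walk killed outside a domain defines, by a Doob transform, a walk that stays in the domain forever. When there is only one such function, this conditioning is canonical.

For homogeneous walks without drift, harmonic functions were constructed by Raschel \cite{R} in the quadrant and by Denisov and Wachtel \cite{DW} in cones. Uniqueness in convex cones is treated in \cite{I} and \cite{DRTW}. For symmetric homogeneous walks in Lipschitz domains it can be derived from the work of Gyrya and Saloff-Coste \cite{GS}.

For spatially inhomogeneous walks, the orthant was settled by Bouaziz, Mustapha and Sifi \cite{BMS}, and globally Lipschitz domains by Mustapha and Sifi \cite{MS}. Both papers first prove a Carleson estimate, then a boundary Harnack principle, and deduce uniqueness in the manner of Ancona \cite{An} and Aikawa \cite{Ai}.

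The aim of this note is to prove the theorem of \cite{MS} without these two boundary estimates. The idea is that the conditioned walk moves a mean distance $O(r)$ while its height above the boundary goes from $r$ to $2r$. These distances form a geometric series. So the walk reaches height $R$ at mean distance $O(R)$ from its starting point, and there the interior Harnack principle applies.

Let $\Gamma\subset\Z^d$ be a finite set containing the coordinate vectors $e_1,\dots,e_d$ and $-e_1$. This holds in particular if $\Gamma$ contains all unit vectors (see comment {\it (iii)} below). Let $\alpha>0$ and let $\pi:\Z^d\times\Gamma\to[0,1]$ satisfy, for every $x\in\Z^d$,
\begin{equation}\label{hyp}
\sum_{e\in\Gamma}\pi(x,e)=1,\qquad \sum_{e\in\Gamma}\pi(x,e)\,e=0,\qquad \min_{e\in\Gamma}\pi(x,e)\geq\alpha .
\end{equation}
The random walk $(S_n)_{n\geq0}$ jumps from $x$ to $x+e$ with probability $\pi(x,e)$. No symmetry or regularity of $\pi$ is required. A function $u$ on $\Z^d$ is harmonic in a set if
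$$Lu(x)=\sum_{e\in\Gamma}\pi(x,e)\big(u(x+e)-u(x)\big)$$
vanishes on that set. We use the following notation.

$\bullet\quad\cC=\{(x_1,x')\in\Z\times\Z^{d-1}:\ x_1>\varphi(x')\}$ is a globally Lipschitz domain. Here $\varphi:\mathbb{R}^{d-1}\to\mathbb{R}$ is $A$-Lipschitz for the Euclidean norm, $A>0$ is arbitrary, and $\varphi(0)=0$.

$\bullet\quad\cH$ is the set of functions $h:\Z^d\to[0,\infty)$ that are harmonic in $\cC$ and zero outside $\cC$. No growth condition is imposed.

The positive harmonic functions of the killed walk, extended by zero, are the members of $\cH$ that are strictly positive on $\cC$.

\begin{theorem}[Mustapha and Sifi \cite{MS}]\label{main}
Under the above assumptions, the walk killed outside $\cC$ has a positive harmonic function, and any two such functions are proportional.
\end{theorem}

By Lemma \ref{chain} below, every nonzero member of $\cH$ is positive on $\cC$, so $\cH$ is a half-line. The points of the minimal Martin boundary correspond to the extreme rays of $\cH$. We therefore also recover the second theorem of \cite{MS}.

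\begin{theorem}
The minimal Martin boundary of the walk killed outside $\cC$ is a single point.
\end{theorem}

Three comments relate this note to earlier work.

{\it (i)} The shortest proof of the boundary Harnack principle for nondivergence operators that we know is due to De Silva and Savin \cite{DS}; see Hara \cite{H} for a recent axiomatic development. It concerns differential equations and, like \cite{MS}, has two stages. One is a Carleson estimate, obtained in \cite{DS} from a local maximum principle in $L^p$ with small $p$. The other is an iteration for solutions that change sign, in which a width parameter is tuned against a Harnack constant. Neither stage occurs here, and the weak Harnack inequality is not invoked. On the lattice, Harnack chains alone show that members of $\cH$ grow at most polynomially. We may therefore stop the walk in unbounded layers, which have no lateral side on which $h$ would have to be estimated. We do not recover the local boundary estimates of \cite{MS}, which Theorem \ref{main} does not need.

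{\it (ii)} The auxiliary tools are classical. Lemma \ref{chain} is the usual Harnack chain bound. Proposition \ref{exit} uses a barrier of Hopf type, and the geometric decay along a layer in its proof also appears in the box method of Bass and Burdzy \cite{BB1,BB2}, in \cite{MS} and in \cite{DS}. Summing over dyadic distances to the boundary is in the spirit of that method and of Lawler's separation lemmas (see \cite{L2,Ma}). The diagonal argument for existence is as in \cite{BMS}, and the final subtraction of a multiple of one function from the other is standard. What we have not found elsewhere is the first moment estimate \eqref{moment} and its use in place of the boundary estimates.

{\it (iii)} In \cite{MS} the set $\Gamma$ is said to contain all unit vectors, but only $e_1,\dots,e_d$ are written out. These alone do not suffice. Take $d=2$ and
$$\Gamma=\{e_1,\ e_2,\ -e_1-e_2,\ 2e_2,\ -2e_2\},\qquad \pi\equiv\tfrac15,\qquad \varphi(t)=2\,\mathrm{dist}(t,2\Z).$$
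The walk can enter $U=\{(1,2k):k\in\Z\}\subset\cC$ only from the points $(0,2k)$, $(1,2k-1)$ and $(2,2k+1)$, none of which lies in $\cC$. Let $\beta>0$ solve $\beta+\beta^{-1}=5$, and put $g(1,2k)=\beta^k$ and $g=0$ off $U$. Then $g\in\cH$. If $h$ is a positive harmonic function, so is $h+g$, and the two are not proportional. Thus the assumption $-e_1\in\Gamma$ cannot simply be dropped. We use it only to get $u(x)\leq Cu(x+e_1)$, a case of the local Harnack inequality used in \cite{MS}.

\section{Proof of Theorem \ref{main}}

Constants depend only on $d,\alpha,\Gamma$ and $A$ unless indicated otherwise, and $C$ may change from line to line. Put $\ell=\max_{e\in\Gamma}|e|$, $a=A+2$ and $B_R(y)=\{z\in\Z^d:|z-y|\leq R\}$. The height of $x\in\Z^d$ is the integer $\eta(x)=x_1-\lfloor\varphi(x')\rfloor$. It satisfies
$$\eta(x+e_1)=\eta(x)+1,\qquad |\eta(x)-\eta(y)|\leq a|x-y|,\qquad x,y\in\Z^d.$$
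For integers $r\geq1$ let $\cC_r=\{\eta\geq r\}$. Then $\cC_1=\cC$ and $re_1\in\cC_r$.

\subsection{Harnack principle}
The one result we quote is the interior Harnack principle of Kuo and Trudinger \cite{KT1,KT2}, proved by Lawler \cite{L1} for symmetric increments. It is also the starting point of \cite{MS}, where it is recalled as Theorem 2.1.

\begin{theorem}[Harnack principle]\label{harnack}
There are $R_0,C\geq1$, depending only on $d,\alpha,\Gamma$, such that if $R\geq R_0$ and $u:\Z^d\to[0,\infty)$ is harmonic in $B_{2R}(y)$, then
$$\max_{B_R(y)}u\leq C\min_{B_R(y)}u.$$
\end{theorem}

\begin{lem}\label{chain}
There are $C,\gamma>0$ such that, if $u:\Z^d\to[0,\infty)$ is harmonic in $\cC$, then
\begin{equation}\label{poly}
u(y)\leq C\Big(1+\frac{|x-y|}{r}\Big)^{\gamma}u(x),\qquad r\geq1,\quad x,y\in\cC_r .
\end{equation}
For given $x,y,r$, harmonicity is needed only in a finite subset of $\cC$ that does not depend on $u$.
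\end{lem}

\begin{proof}
Put $\varepsilon=1/(4a)$ and $s_0=R_0/\varepsilon$. If $z\in\cC_s$, then $B_{2\varepsilon s}(z)\subset\cC$. Hence
\begin{equation}\label{ball}
C^{-1}u(z)\leq u(w)\leq Cu(z),\qquad s\geq s_0,\quad z\in\cC_s,\quad |w-z|\leq\varepsilon s.
\end{equation}
Next, there is $C_0\geq2$ such that
\begin{equation}\label{up}
C_0^{-1}u(z)\leq u(z+se_1)\leq C_0u(z),\qquad s\geq1,\quad z\in\cC_s.
\end{equation}
For $s\geq s_0$, apply \eqref{ball} at most $2/\varepsilon+1$ times along the segment from $z$ to $z+se_1$. For $s<s_0$, apply $s$ times the inequalities $u(w)\geq\alpha u(w\pm e_1)$, $w\in\cC$.

Let $k\geq0$ be the least integer with $s=2^kr\geq s_0+|x-y|/\varepsilon$. Using \eqref{up} with the lengths $r,2r,\dots,2^{k-1}r$, we lift $x$ and $y$ to the points $x+(s-r)e_1$ and $y+(s-r)e_1$ of $\cC_s$, which \eqref{ball} compares. This gives $u(y)\leq CC_0^{2k}u(x)$. Since $2^k\leq C(1+|x-y|/r)$, we obtain \eqref{poly}. Only finitely many points and balls were used.
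\end{proof}

\subsection{First moment estimate}
Consider the layer $\Lambda_r=\cC\setminus\cC_r$, and set
$$T_r=\inf\{n\geq0:S_n\notin\Lambda_r\},\qquad X_r=S_{T_r},\qquad M_r=\max_{n\leq T_r}|S_n-S_0|.$$
From any point of $\Lambda_r$, a run of $r$ steps $e_1$ leaves the layer and has probability at least $\alpha^r$. So $T_r$ is almost surely finite. Note that $T_1=0$, that $T_r\leq T_{2r}$, and that $X_r$ lies either in $\cC_r$ or outside $\cC$.

\begin{theorem}[First moment estimate]\label{first}
There is $K>0$ such that, for all $v\in\cH$, $x\in\cC$ and $R\in\{1,2,4,\dots\}$,
\begin{align}
\EE_x\big[v(X_R)\big]&=v(x),\label{mass}\\
\EE_x\big[|X_R|\,v(X_R)\big]&\leq(|x|+KR)\,v(x).\label{moment}
\end{align}
\end{theorem}

We first check that the unconditioned walk does not travel far inside a layer.

\begin{proposition}\label{exit}
For each $p>0$ there is a constant $C(p)$ such that $\EE_x[(1+M_r/r)^p]\leq C(p)$ for all $r\geq1$ and $x\in\Z^d$.
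\end{proposition}

\begin{proof}
We may assume $x\in\Lambda_r$, since otherwise $M_r=0$. Put
$$q(z)=\frac{z_1-x_1}{r}-\frac{|z'-x'|^2}{r^2},\qquad F=\exp(\lambda q),\qquad\lambda=\frac{2\ell^2}{\alpha}.$$
Centering gives $Lq\geq-\ell^2/r^2$. Use $\exp(t)-1\geq t+t^2/2$ for the step $e_1$, which increases $\lambda q$ by $t=\lambda/r$, and $\exp(t)-1\geq t$ for the other steps. Then
$$\frac{LF}{F}\geq\lambda Lq+\frac{\alpha\lambda^2}{2r^2}\geq0,$$
so $F(S_n)$ is a submartingale.

Any point $z$ visited at a time $n\leq T_r$ satisfies $|\eta(z)-\eta(x)|\leq r+a\ell$. With $t=|z'-x'|/r$ and $b=a\ell+2$, this gives $|z_1-x_1|\leq(b+At)r$. Hence
$$q(z)\leq b+At-t^2,\qquad |z-x|\leq\big(b+(A+1)t\big)r.$$
So there are constants $C_1,N\geq1$ such that $F(z)\leq C_1$ at all these points, and $F(z)\leq1/2$ at those with $|z-x|\geq Nr$. Let $\sigma=\inf\{n:|S_n-S_0|\geq Nr\}$. By optional stopping,
$$1=F(x)\leq\EE_x\big[F(S_{\sigma\wedge T_r})\big]\leq\tfrac12+C_1\PP_x(T_r<\sigma).$$
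Thus $\PP_x(\sigma\leq T_r)\leq\theta=1-1/(2C_1)$, uniformly in $x$ and $r$. Since $|S_\sigma-S_0|\leq(N+\ell)r$, the strong Markov property at $\sigma$ and induction give
$$\sup_x\PP_x\big(M_r>k(N+\ell)r\big)\leq\theta^k,\qquad k=0,1,\dots$$
This bounds every moment of $M_r/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By \eqref{poly} with $r=1$, the martingale $v(S_{n\wedge T_R})$ is dominated by $C(1+M_R)^\gamma v(x)$. This is integrable by Proposition \ref{exit}, and \eqref{mass} follows.

Let $r$ be a power of two and start the walk at $z\in\cC_r$. Either $v(X_{2r})=0$ or $X_{2r}\in\cC_{2r}\subset\cC_r$. So \eqref{poly} and Proposition \ref{exit} give
$$\EE_z\big[|X_{2r}-z|\,v(X_{2r})\big]\leq Cv(z)\,\EE_z\Big[M_{2r}\Big(1+\frac{M_{2r}}{r}\Big)^{\gamma}\Big]\leq Kr\,v(z).$$
By the triangle inequality and \eqref{mass},
$$\EE_z\big[|X_{2r}|\,v(X_{2r})\big]\leq|z|\,v(z)+Kr\,v(z).$$
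This also holds for $z\notin\cC$, where both sides vanish. We may therefore take $z=X_r$. The strong Markov property at $T_r$ and \eqref{mass} yield
$$\EE_x\big[|X_{2r}|\,v(X_{2r})\big]\leq\EE_x\big[|X_r|\,v(X_r)\big]+Kr\,v(x).$$
Summing over $r=1,2,4,\dots,R/2$, with $X_1=x$, proves \eqref{moment}.
\end{proof}

\subsection{Uniqueness and existence}
It remains to apply Markov's inequality.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Uniqueness.} Fix $x,y\in\cC$ and a power of two $R\geq\max(|x|,|y|)$. Put $D=\cC_R\cap B_{2(K+1)R}(0)$. Let $v\in\cH$ and $z\in\{x,y\}$. If $X_R\notin D$, then either $v(X_R)=0$ or $|X_R|>2(K+1)R$. So \eqref{moment} gives $\EE_z[v(X_R);X_R\notin D]\leq v(z)/2$, and by \eqref{mass}
$$\tfrac12v(z)\leq\EE_z\big[v(X_R);\,X_R\in D\big]\leq v(z).$$
By \eqref{poly} with $r=R$, the values of $v$ on $D$ are within a constant factor of $v(Re_1)$. Hence
$$C^{-1}v(Re_1)\,\PP_z(X_R\in D)\leq v(z)\leq C\,v(Re_1)\,\PP_z(X_R\in D).$$
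The probability here does not depend on $v$. Applying these bounds to two functions at both points, we get
\begin{equation}\label{cross}
u(x)\,v(y)\leq C\,u(y)\,v(x),\qquad u,v\in\cH,\quad x,y\in\cC.
\end{equation}
Now let $h,v\in\cH$ be positive on $\cC$, and let $m=\inf_{\cC}h/v$. Then $u=h-mv$ belongs to $\cH$, and \eqref{cross} gives $\sup_{\cC}u/v\leq C\inf_{\cC}u/v=0$. Thus $h=mv$.

{\it Existence.} For $n\geq2$ put
$$h_n(x)=\frac{\PP_x(X_n\in\cC)}{\PP_{e_1}(X_n\in\cC)},\qquad x\in\Z^d.$$
The denominator is at least $\alpha^{n-1}$. The function $h_n$ is nonnegative, harmonic in $\Lambda_n$, zero outside $\cC$, and equal to $1$ at $e_1$. The layers $\Lambda_n$ increase to $\cC$. So for each $x\in\cC$, Lemma \ref{chain} with $r=1$ shows that $h_n(x)$ lies, for all large $n$, between two positive constants depending on $x$. A diagonal subsequence converges pointwise to a function $h$ that is positive on $\cC$ and zero elsewhere. Since $\Gamma$ is finite, the equation $Lh_n(x)=0$ passes to the limit at every $x\in\cC$.
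\end{proof}

\end{document}
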